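\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cM}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{VACUA OF GAUGED SIGMA MODELS ON WOLF SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperscalars of supergravity parametrize quaternionic K\"ahler
manifolds. Gauging their isometries produces a potential whose zeros
are, in six dimensions, the Minkowski vacua. In order to decide when
such vacua exist, we realize every noncompact Wolf space as a bounded
domain in the hyperfermion representation, and derive a single
rational formula for the potential on all of them. From it we obtain
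a necessary and sufficient condition for a Minkowski vacuum, valid
for every compact gauge group that involves at most a $U(1)$ of the
$R$-symmetry. The space of vacua is an open subset of an algebraic
quotient which depends only on the gauge representations of the
fermions. We also find all critical values and the exact minimum for
abelian gauge groups, and strengthen the known obstruction for
diagonal $Sp(1)$ gaugings.
\end{abstract}


\section{Introduction}

Local supersymmetry with eight supercharges forces the scalars of the
hypermultiplets to take values in a quaternionic K\"ahler manifold of
negative scalar curvature \cite{bw}. The symmetric examples are the
noncompact Wolf spaces $G/H$ with $H=Sp(1)\cdot H'$ \cite{wolf}. They
are collected in Table 1, in the Appendix. When a group $K$ of
isometries is gauged in $(1,0)$ supergravity in $D=6$, the Lagrangian
acquires a potential \cite{ns}. It is the sum of the squares of the
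$C$-functions, which are the quaternionic moment maps of \cite{gl}.

Percacci and Sezgin \cite{ps} expressed these functions through a
coset representative as $C_i^a=(L^{-1}T_iL)^a$, and evaluated them
for $G=Sp(n,1)$. Explicit moment maps were later obtained for the
unitary and orthogonal series \cite{drv,arv}, and for spaces in the
image of the $c$-map \cite{fst}. The motivation in \cite{ps} was the
search for vacua, and on this question less is known. For $Sp(n,1)$
with the standard $U(1)_R$ gauging, the potential has a unique
minimum, at the origin, where it is positive \cite{rs}. Suzuki and
Tachikawa \cite{st} observed that the origin can become unstable when
the $R$-symmetry is gauged diagonally with a subgroup of $H'$. These
diagonal groups are denoted by $U(1)_{R+}$ and $Sp(1)_{R+}$.

The strongest results known to us are those of Guo, Pang, Samtleben
and Sezgin \cite{gpss}. With the help of a lemma of Paradan, they
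proved that a Minkowski vacuum on a Wolf space requires
$q_{\max}>1$ for $U(1)_{R+}$ and $d_{\max}>2$ for $Sp(1)_{R+}$. Here
$q_{\max}$ is the largest hyperfermion charge and $d_{\max}$ is the
largest dimension of a hyperfermion multiplet of $Sp(1)_{R+}$. For
the spaces and the type of matter that occur in their models, they
showed that these bounds suffice for the $C$-functions of the
diagonal factor to vanish. The $C$-functions of the other gauge
factors must vanish as well. They established this for the
anomaly-free models with $q_{\max}=2$ or $d_{\max}=3$ found in their
search.

Here we solve the existence problem for $K=U(1)_{R+}\times K'$, with
any compact connected $K'\subseteq H'$, any charges and any Wolf
space. Let $q_*$ be the largest ratio of charge to degree among the
holomorphic invariants on the Higgs branch of the \emph{rigid} $K'$
gauge theory with the same matter. We shall prove that
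\be
\text{a Minkowski vacuum exists}\quad\Longleftrightarrow\quad q_*>1\ .
\label{crit}
\ee
One always has $q_*\le q_{\max}$, and the difference can be
arbitrarily large. We also determine the space of vacua and the
unbroken gauge groups. These results follow from a closed formula for
the potential, eq.~\eqref{V} below, which covers the classical and
exceptional spaces at once. For abelian $K$ we find in addition all
critical values of the potential, and show that every local minimum
is global.

The strategy is borrowed from rigid supersymmetry, where the
Kempf--Ness theorem \cite{kn,king} replaces the $D$-term equations by
a quotient by the complexified gauge group \cite{lt}. That theorem
does not apply directly here, because the complexified group does not
act on $G/H$, and the relevant norm is indefinite. Sections 4 to 6
remove these two obstacles. We do not classify the critical points of
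positive energy for nonabelian $K$. For $Sp(1)_{R+}$ we improve the
necessary condition of \cite{gpss} on all Wolf spaces, but prove
sufficiency only for $K=Sp(1)_{R+}$ and $G=Sp(n,1)$.

The material is arranged as follows:
\begin{enumerate}
\item Introduction
\item Minimal formulation
\item Lifted formulation
\item Adapted coordinates and $Sp(1)$-gauge condition
\item The potential in adapted coordinates
\item Complexifying the gauge transformations
\item Zeros of the potential
\item Critical points for abelian $K$
\item The vacua of $(1,0)$ supergravity in $D=6$
\item Appendix: Table of Wolf spaces
\end{enumerate}


\section{Minimal Formulation}

Let $N=G/H$ be a noncompact Wolf space of dimension $4n$, with origin
$o$. We take $G$ connected and with trivial center, and write
$\fg=\fh\oplus\fp$ and $\fh=sp(1)\oplus\fh'$. Every point of $N$ is
$e^Xo$ for a unique $X\in\fp$. The adjoint actions are abbreviated as
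$gz={\rm Ad}(g)z$ and $Tz=[T,z]$.

We need the following facts from \cite{wolf}. The algebra $sp(1)_\C$
has a basis with
\be
[J,E_\pm]=\pm2E_\pm\ ,\qquad [E_+,E_-]=J\ ,
\ee
in which $E_+$ is a highest root vector of $\fg_\C$. The eigenspaces
of $\ad J$ are
\be
\fg_{\pm2}=\C E_\pm\ ,\qquad \fg_1\oplus\fg_{-1}=\fp_\C\ ,\qquad
\fg_0=\C J\oplus\fh'_\C\ .
\ee
Thus $\fp_\C$ is a sum of doublets. The space
\be
U=\fg_{-1}\simeq\C^{2n}
\ee
carries the same representation of $H'$ as the hyperfermions, and $J$
acts on it as $-1$.

Let $(\ ,\ )$ be the invariant bilinear form with $(E_+,E_-)=1$ and
$(J,J)=2$. Its restriction to $\fp$ defines the metric of $N$. Let
$z^\dagger=-\bar z$, where the bar is conjugation with respect to
$\fg$, so that $J^\dagger=J$ and $E_+^\dagger=E_-$. The hermitian
form
\be
\langle z,z'\rangle=(z,z'^\dagger)
\ee
is $G$-invariant. It is positive on $\fh_\C$ and negative on
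$\fp_\C$. Reversing its sign on $\fp_\C$ gives a norm $\|\ \|$, for
which $\ad X$ is self-adjoint when $X\in\fp$. The doublet structure
implies that $\ad E_+:U\to\fg_1$ preserves this norm. Finally,
$\omega(u,v)=(E_+,[u,v])$ is the $H'$-invariant symplectic form on
$U$.

We use hermitian generators $T\in i\fg$. At the point $x=Lo$, let
$C_T$ and $k_T$ be the components of $T$ in
\be
sp(1)_x=L\,sp(1)_\C\,L^{-1}\qquad\text{and}\qquad
\fp_x=L\,\fp_\C\,L^{-1}\ ,
\ee
respectively. The first is the $C$-function $(L^{-1}TL)^a$ of
\cite{ps}. The second represents the Killing vector of $iT$, whose
squared length is $|k_T|^2=-(k_T,k_T)$. For a compact connected gauge
group $K\subseteq G$, the potential is
\be
V=\sum_i\,(C_{T_i},C_{T_i})\ .
\label{Vdef}
\ee
Here the $T_i$ are orthonormal for a positive invariant inner product
on $i\fk$, which we denote by a dot. It contains the gauge couplings,
and will be arbitrary throughout.


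\section{Lifted Formulation}

As in \cite{ps}, it is convenient to pass to a bundle over $N$. We
choose the orbit
\be
\bar N=G\,E_+\subset\fg_\C\ ,
\ee
which is the base of Swann's cone \cite{swann}. For $y\in\bar N$ set
$J_y=[y,y^\dagger]$. The elements $y,y^\dagger,J_y$ span $sp(1)_x$
for some $x$. This point is determined by $y$, being the only fixed
point of the geodesic symmetry $e^{i\pi J_y}$. The fiber of
$\bar N\to N$ is the set of all such frames at $x$, and is a copy of
$SO(3)$.

In this frame,
\be
C_T=\tfrac12D_T\,J_y+\bar F_T\,y+F_T\,y^\dagger\ ,\qquad
(C_T,C_T)=\tfrac12D_T^2+2|F_T|^2\ ,
\label{CDF}
\ee
where
\be
D_T=(J_y,T)=\langle Ty,y\rangle\ ,\qquad F_T=(y,T)\ .
\label{DF}
\ee
It follows that $Ty=D_Ty-F_TJ_y+[k_T,y]$, and the three terms are
mutually orthogonal. Only the part of $k_T$ with $J_y=-1$ contributes
to the last term, and this part carries half of the squared norm.
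Hence
\be
\langle Ty,Ty\rangle=D_T^2+2|F_T|^2-\tfrac12|k_T|^2\ .
\label{TT}
\ee

We shall also use the fact that $\bar N$ is open and closed in
\be
\Sigma=\{\,y\in G_\C E_+\ :\ \langle y,y\rangle=1\,\}\ .
\ee
Indeed, $[\fg_\C,E_+]=\C J\oplus\fg_1\oplus\C E_+$, so $\Sigma$ is a
manifold of real dimension $4n+3$. The orbit $\bar N$ has the same
dimension, and is therefore open. Every $y\in\bar N$ is $e^Xy_0$ with
$y_0$ in the compact set $HE_+$, and
\be
\|y\|^2\ \ge\ \|\sinh(\ad X)\,y_0\|^2\ \ge\ \|[X,y_0]\|^2
=\tfrac12\|X\|^2\ .
\ee
Thus $X$ stays bounded along a convergent sequence, and $\bar N$ is
closed.


\section{Adapted Coordinates and $Sp(1)$-Gauge Condition}

We now fix the frame by the conditions
\be
(y,J)=0\ ,\qquad (J_y,J)>0\ ,\qquad (y,E_-)>0\ .
\label{gauge}
\ee
The first two align the frame with $C_J$. This way of selecting a
complex structure from the moment map of a circle action is well
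known; see \cite{bat}. We must check that \eqref{gauge} has exactly
one solution above every point $x=e^Xo$.

Let $A$ be the restriction of $\cosh(\ad X)$ to $sp(1)$, followed by
the orthogonal projection onto $sp(1)$. It is a real symmetric
$3\times3$ matrix whose eigenvalues are at least 1, and
$(e^Xz,z')=(Az,z')$ for $z,z'\in sp(1)_\C$. Write $y=e^Xy_0$ and
$J_0=[y_0,y_0^\dagger]$. The first condition says that $AJ$ is
orthogonal to $y_0$, and hence to $y_0^\dagger$. Therefore
\be
AJ=\pm\lambda J_0\ ,\qquad (J_y,J)=\pm2\lambda\ ,\qquad
\lambda=\frac{\|AJ\|}{\|J\|}\ge1\ .
\label{lam}
\ee
The second condition selects the upper sign, and fixes $y_0$ up to a
phase. Since $Ay_0$ is orthogonal to $J$, we have
$Ay_0=b_+E_++b_-E_-$. The three-dimensional identity
$[Az,Az']=(\det A)A^{-1}[z,z']$, applied to $y_0$ and $y_0^\dagger$,
gives
\be
|b_+|^2-|b_-|^2=\frac{\det A}{\lambda}\ge1\ ,
\label{bb}
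\ee
because $\lambda$ does not exceed the largest eigenvalue of $A$. In
particular $b_+=(y,E_-)$ never vanishes, and the third condition
fixes the phase. The solution depends smoothly on $X$.

By the Bruhat decomposition, a point of $G_\C E_+$ with
$(y,E_-)\ne0$ can be written uniquely as
\be
y=(y,E_-)\,e^{\ad(u+\tau E_-)}E_+\ ,\qquad u\in U\ ,\quad\tau\in\C\ .
\ee
The pair $(u,\tau)$ gives the coordinates of the Borel embedding of
the twistor space; see, for example, \cite{gnpp}. From
$e^{\tau\ad E_-}E_+=E_+-\tau J-\tau^2E_-$ and $e^{-\ad u}J=J-u$ one
finds $(y,J)=-2\tau\,(y,E_-)$. Our gauge is thus $\tau=0$, and
\be
y=\frac{e(u)}{\sqrt{\Delta(u)}}\ ,\qquad e(u)=e^{\ad u}E_+\ ,\qquad
\Delta(u)=\langle e(u),e(u)\rangle\ .
\label{ye}
\ee
By \eqref{bb}, we have $0<\Delta\le1$ at every point of $N$.

The exponential series stops at fourth order. Its quadratic term
$\mu(u)=\frac12[u,[u,E_+]]$ satisfies
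\be
\mu_T(u):=(\mu(u),T)=\tfrac12\,\omega(Tu,u)\ ,\qquad T\in\fg_0\ .
\label{mu}
\ee
In particular $\mu_J=0$, so $\mu(u)\in\fh'_\C$ is the holomorphic
moment map of \emph{flat} hypermultiplets. Computing the next two
terms with \eqref{mu}, we obtain
\begin{align}
e(u)&=E_++[u,E_+]+\mu-\tfrac13\,\mu u+\tfrac16(\mu,\mu)\,E_-\ ,
\label{e}\\
\Delta(u)&=1-\|u\|^2+\|\mu\|^2-\tfrac19\|\mu u\|^2
+\tfrac1{36}|(\mu,\mu)|^2\ .
\label{Delta}
\end{align}

Let $\Omega$ be the image of the map $x\mapsto u$. This map is
injective with smooth inverse, since $y$ determines $x$. A point $u$
with $\Delta>0$ belongs to $\Omega$ exactly when the vector
$y\in\Sigma$ defined by \eqref{ye} lies in $\bar N$ and has
$(J_y,J)>0$. By section 3 and \eqref{lam}, these requirements are
both open and closed in $\{\Delta>0\}$. Moreover, $\Omega$ is
connected and contains $0$.

We conclude that \emph{$x\mapsto u$ is a diffeomorphism of $N$ onto
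the connected component $\Omega$ of $\{\Delta>0\}$ which contains the
origin.} The subgroup $U(1)\cdot H'$ of $H$ that commutes with $J$
preserves \eqref{gauge} up to a phase, and acts linearly on $u$.


\section{The Potential in Adapted Coordinates}

Substitution of \eqref{ye} in \eqref{DF} gives the $C$-function of an
arbitrary generator $T\in i\fg$:
\be
D_T=\frac{\langle Te(u),e(u)\rangle}{\Delta}\ ,\qquad
F_T=\frac{(e(u),T)}{\sqrt\Delta}\ .
\label{general}
\ee
These expressions simplify when $T$ commutes with $J$. Define
$\zeta(T)$ by $TE_+=\zeta(T)E_+$, and put
\be
u_t=e^{tT}u\ ,\qquad \rho=-\log\Delta\ .
\ee
Then $e^{tT}e(u)=e^{t\zeta(T)}e(u_t)$, and only the middle term of
\eqref{e} pairs with $T$. Consequently
\be
D_T(u_t)=\zeta(T)-\frac12\frac{d}{dt}\rho(u_t)\ ,\qquad
F_T=\frac{\mu_T(u)}{\sqrt\Delta}\ .
\label{simple}
\ee

The choice $T=J$ gives information about the shape of $\Omega$. Here
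$u_t=e^{-t}u$ and $\zeta(J)=2$, while $D_J\ge2$ by \eqref{lam}. Thus
$\Delta$ does not decrease when $u$ is scaled down. Since $\Delta$
vanishes on $\partial\Omega$, it follows that
\be
su\in\Omega\ ,\qquad \rho(su)\le\rho(u)\qquad
\text{for }u\in\Omega,\quad 0\le s\le1\ .
\label{star}
\ee
For $u\in\Omega$, the polynomial
$\Delta(\sqrt s\,u)=1-s\|u\|^2+\cdots$ has degree at most four in $s$
and takes values in $(0,1]$ on $[0,1]$. The coefficients of all such
polynomials have a common bound. Hence $\Omega$ is bounded, and the
sets $\{u\in\Omega:\rho\le c\}$ are compact.

Collecting these results, \emph{every noncompact Wolf space is a
bounded star-shaped domain $\Omega\subset U$, on which the potential
of any gauging is the rational function given by \eqref{Vdef},
\eqref{CDF} and \eqref{general}. If $K$ commutes with $J$, then}
\be
\boxed{\;V=\sum_i\left[\frac12\Big(\zeta(T_i)
+(T_iu)^A\frac{\partial\log\Delta}{\partial u^A}\Big)^2
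+\frac{2\,|\mu_{T_i}(u)|^2}{\Delta}\right]\;}
\label{V}
\ee
\emph{where $u^A$ are linear coordinates on $U$ and $\Delta$ is the
polynomial \eqref{Delta}.} The geometry of the target enters only
through $\Delta$, and the equations $F_T=0$ are exactly those of flat
space.

As a check, take $G=Sp(n,1)$. Then $\Delta=(1-\phi^\dagger\phi)^2$ in
the notation of the Appendix, and $D_J=2/(1-\phi^\dagger\phi)$. With
$|\phi|=\tanh\sqrt{\varphi^2/2}$ this reproduces the factor
$\cosh^2\sqrt{\varphi^2/2}$ of \cite{ps}.


\section{Complexifying the Gauge Transformations}

Let $T$ be a hermitian generator commuting with $J$. The map
$u\mapsto u_t$ is an imaginary gauge transformation, and it need not
preserve $\Omega$. As long as $u_t\in\Omega$, we have
$D_T(u_t)=\langle Ty_t,y_t\rangle/\langle y_t,y_t\rangle$ with
$y_t=e^{tT}e(u)$. Differentiating and using \eqref{TT}, we find
\be
\frac{d}{dt}D_T(u_t)=-\frac12\frac{d^2}{dt^2}\rho(u_t)
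=4|F_T|^2-|k_T|^2\ .
\label{convex}
\ee
The right hand side is a difference of squares. However,
$\mu_T(u_t)=e^{-t\zeta(T)}\mu_T(u)$. If $\mu_T(u)=0$, the first term
is therefore absent for all $t$, and $\rho(u_t)$ is convex on every
interval on which $u_t\in\Omega$. Note also that $k_T$ vanishes at
$u$ if and only if $Tu=0$.

We next show that the curves we need stay in $\Omega$. This is a
version of the orbit convexity used by Heinzner \cite{hein}. Let
$u\in\Omega$ and $\mu_T(u)=0$. We claim the following.
\begin{enumerate}
\item[(a)] If $u_1\in\Omega$, then $u_t\in\Omega$ for $0\le t\le1$.
\item[(b)] If $u_t$ converges in $U$ as $t\to+\infty$, then for all
$t\ge0$
\be
u_t\in\Omega\qquad\text{and}\qquad D_T(u_t)\ge\zeta(T)\ .
\label{bound}
\ee
\end{enumerate}
Let $\gamma$ be the compact curve traced by $u_t$, with $t\in[0,1]$
in case (a) and $t\in[0,\infty]$ in case (b). The set $S$ of those
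$s\in[0,1]$ for which $s\gamma\subset\Omega$ is open in $[0,1]$ and
contains $0$. For $s\in S$ the function $\rho(su_t)$ is convex in
$t$. In case (a), it is then at most $\max(\rho(u_0),\rho(u_1))$, by
\eqref{star}. In case (b) it is convex and bounded on a half-line,
hence nonincreasing, and so it is at most $\rho(u_0)$.

In both cases $s\gamma$ lies in a compact subset of $\Omega$ which is
independent of $s\in S$. Therefore $S$ is also closed, and $1\in S$.
The inequality in \eqref{bound} now follows from \eqref{simple},
since $\rho(u_t)$ is nonincreasing.


\section{Zeros of the Potential}

A compact group of isometries of $N$ has a fixed point, so we may
assume $K\subseteq H$. The projection of $\fk$ to $sp(1)$ is zero, a
$u(1)$, or all of $sp(1)$. In this section we treat the first two
cases. After a conjugation, $K$ then commutes with $J$. Its
complexification $K_\C=K\exp(i\fk)$ acts linearly on $U$, and it acts
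on $E_+$ by a character $\chi$, with $\chi(e^T)=e^{\zeta(T)}$.

The solutions of the flat $F$-term equations form a $K_\C$-invariant
cone
\be
Y=\{\,u\in U\ :\ \mu_T(u)=0\ \text{ for all }T\in i\fk\,\}\ .
\ee
We call a holomorphic polynomial $f$ on $U$ a \emph{semi-invariant}
if, for some integer $m\ge1$,
\be
f(gu)=\chi(g)^mf(u)\ ,\qquad g\in K_\C\ .
\label{semi}
\ee
Let $Y^{ss}$ be the set of points of $Y$ at which some semi-invariant
is nonzero, and let
\be
\pi:Y^{ss}\to\cM=Y/\!/_\chi K_\C
\ee
be the quotient of geometric invariant theory. The homogeneous parts
of a semi-invariant are semi-invariants, so the dilations
$u\mapsto su$, $s>0$, act on $Y^{ss}$ and on $\cM$. None of these
objects involves $\Delta$. We shall use three standard results.
\begin{enumerate}
\item[(i)] Let $u\in Y$. If $\zeta(T)\le0$ for every $T\in i\fk$ such
that $e^{tT}u$ converges as $t\to+\infty$, then $u\in Y^{ss}$. If in
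addition $Tu=0$ whenever such a $T$ has $\zeta(T)=0$, then the orbit
$K_\C u$ is closed in $Y^{ss}$. This is the Hilbert--Mumford
criterion in the form of \cite[\S2]{king}, with the one-parameter
subgroups conjugated to have hermitian generators.
\item[(ii)] Each fiber of $\pi$ contains exactly one orbit that is
closed in $Y^{ss}$. It lies in the closure of every orbit in that
fiber \cite{mfk}.
\item[(iii)] In the ordinary topology, $\pi$ maps closed invariant
sets to closed sets \cite{neeman}.
\end{enumerate}
By \eqref{V}, the zeros of $V$ are the points of $Y\cap\Omega$ at
which all $D_T$ vanish. We compare them with $\cM$ in four steps.

\medskip
\emph{A zero lies on a closed orbit in $Y^{ss}$.} Let $u$ be a zero,
and suppose that $u_t$ converges. Then \eqref{bound} gives
$\zeta(T)\le D_T(u)=0$. If $\zeta(T)=0$, the function $D_T(u_t)$
starts at zero, is nonnegative by \eqref{bound}, and has derivative
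$-|k_T|^2$. Hence $k_T=0$, that is, $Tu=0$. The assertion follows
from (i).

\medskip
\emph{Every fiber of $\pi$ that meets $\Omega$ contains a zero.} Let
$u\in Y^{ss}\cap\Omega$, and choose $f$ as in \eqref{semi} with
$f(u)\ne0$. Maximize
\be
\Phi=|f|^2\Delta^m
\ee
on the compact set $\overline{K_\C u}\cap\overline\Omega$. Since
$\Phi(u)>0$ and $\Phi$ vanishes on $\partial\Omega$, the maximum is
attained at a point $v\in\Omega$ with $f(v)\ne0$. Then $v\in Y^{ss}$
and $\pi(v)=\pi(u)$. For every $T\in i\fk$, eqs.~\eqref{semi} and
\eqref{simple} give
\be
0=\frac{d}{dt}\log\Phi(v_t)\Big|_{t=0}=2m\,D_T(v)\ .
\ee
So $v$ is a zero, and $\Phi(v)\ge\Phi(u)$.

\medskip
\emph{The zeros in one fiber form a single $K$-orbit.} By the first
step and (ii), two such zeros are related by $u'=ge^Tu$, with
$g\in K$ and $T\in i\fk$. Then $u_1=g^{-1}u'$ is a zero as well. By
(a), $u_t\in\Omega$ for $0\le t\le1$. The function $D_T(u_t)$
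vanishes at both ends and has derivative $-|k_T|^2$. Thus $Tu=0$ and
$u'=gu$. Taking $u'=u$ shows also that the stabilizer of $u$ in
$K_\C$ is the complexification of its stabilizer in $K$.

\medskip
\emph{The resulting bijection is a homeomorphism onto an open set.}
So far we have a continuous bijection
\be
V^{-1}(0)/K\ \longrightarrow\ \cM_\Omega:=\pi(Y^{ss}\cap\Omega)\ .
\label{bij}
\ee
Let $u$ be a zero and $B$ an open neighborhood of $u$ in
$Y^{ss}\cap\Omega$. The complement of $K_\C B$ in $Y^{ss}$ is closed
and invariant, and by (ii) it misses the fiber through $u$. By (iii),
$\pi(B)$ is then a neighborhood of $\pi(u)$. Hence $\cM_\Omega$ is
open.

Now let $u_j$ be zeros with $\pi(u_j)\to\pi(u)$. Choose $f$ and $B$
so that $\Phi\ge c>0$ on $B$. For large $j$ the fiber through $u_j$
meets $B$, so the second and third steps give $\Phi(u_j)\ge c$. The
$u_j$ therefore stay in a compact subset of $\Omega\cap\{f\ne0\}$.
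Each of their limit points is a zero in the fiber through $u$, and so
belongs to $Ku$. This proves that the inverse of \eqref{bij} is
continuous.

\medskip
Finally, by \eqref{star} the open sets $s^{-1}\cM_\Omega$ increase as
$s\to0$. They cover $\cM$, because $\Omega$ is a neighborhood of the
origin. Dilations thus push any compact subset of $\cM$ into
$\cM_\Omega$, while keeping $\cM_\Omega$ inside itself. The inclusion
$\cM_\Omega\subseteq\cM$ is therefore a weak homotopy equivalence.

We have arrived at the main result. \emph{On any noncompact Wolf
space, let $K\subseteq U(1)\cdot H'$ be compact and connected. The
potential has a zero if and only if some semi-invariant does not
vanish identically on $Y$. The space $V^{-1}(0)/K$ is homeomorphic to
an open subset of $\cM$, which meets every orbit of the dilations and
has the same homotopy groups as $\cM$. The unbroken gauge groups are,
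up to conjugation, exactly the maximal compact subgroups of the
stabilizers of the closed orbits in $Y^{ss}$.}

In particular, the existence of vacua, the dimension and number of
components of their moduli space, and the patterns of symmetry
breaking depend only on $\chi$ and on the representation of $K$ on
$U$. They are the same on all Wolf spaces on which these data can be
realized.


\section{Critical Points for Abelian $K$}

When $K$ is a torus we can treat all critical points. The answer
parallels Kirwan's description of the critical sets of the square of
a symplectic moment map \cite{kirwan}; see \cite{fisher} for the flat
hyperk\"ahler case. We identify $i\fk$ with its dual by the dot
product. Then $\zeta$, the weights $\alpha$ in
$U=\bigoplus U_\alpha$, and the vector $D(u)$ defined by
$D\cdot T=D_T$ all belong to $i\fk$. The form $\omega$ pairs
$U_\alpha$ with $U_\beta$ only if
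\be
\alpha+\beta=-\zeta\ .
\label{pair}
\ee

We first compute the gradient of $V$. Choose a hermitian basis $I_a$
of $sp(1)_x$ with $[I_a,I_b]=2i\epsilon_{abc}I_c$, and set
$M_a=\sum_i(I_a,T_i)T_i$. Then $V=\frac12\sum_aM_a\cdot M_a$. We
rotate the basis so that $M_a\cdot M_b=\nu_a\delta_{ab}$, which gives
$C_{M_a}=\frac12\nu_aI_a$ with $\nu_a\ge0$. Write $k_a=k_{M_a}$. A
displacement $X$ changes $I_a$ by $[X,I_a]$, so that
$\nabla V=\sum_a[I_a,k_a]$. The $I_a$ act on $\fp_x$ as Pauli
matrices, and therefore
\be
|\nabla V|^2=\sum_a|k_a|^2
+i\sum_{a,b,c}\epsilon_{abc}\,(I_c,[k_a,k_b])\ .
\ee
The $sp(1)_x$ component of $[M_a,M_b]=0$ gives
$(I_c,[k_a,k_b])=-i\epsilon_{abc}\nu_a\nu_b$. Hence
\be
|\nabla V|^2=\sum_a|k_a|^2+\sum_{a\ne b}\nu_a\nu_b\ .
\label{grad}
\ee

At a critical point with $V>0$ it follows that only one $M_a$, say
$M_3$, is nonzero, and that $k_3=0$. The $sp(1)_x$ component of
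$[M_3,J]=0$ then reads $[C_{M_3},C_J]=0$, so $I_3=\pm J_y$. The
critical points, including the zeros, are thus precisely the
solutions in $\Omega$ of
\be
u\in Y\ ,\qquad \xi u=0\ ,\qquad\text{where }\ \xi=D(u)\ .
\label{critical}
\ee
At such a point $V=\frac12|\xi|^2$.

Next we determine which vectors $\xi$ occur. The weights present in
$u$ are orthogonal to $\xi$. By \eqref{bound}, we have
$(\zeta-\xi)\cdot T\le0$ whenever $\alpha\cdot T\le0$ for all of
these weights. Farkas' lemma then gives
\be
\zeta-\xi\in\Cone\{\alpha\ :\ \alpha\cdot\xi=0\}\ ,
\label{xi}
\ee
where $\Cone$ denotes the set of nonnegative linear combinations.

Conversely, let $\xi$ satisfy \eqref{xi}, and write
$\zeta-\xi=\sum c_\alpha\alpha$ accordingly, with $\sum c_\alpha$ as
small as possible. No two weights with $c_\alpha>0$ obey
\eqref{pair}. For $\xi\ne0$ this holds because
$\zeta\cdot\xi=|\xi|^2\ne0$. For $\xi=0$ one could otherwise subtract
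$\epsilon(\alpha+\beta)$ from the sum and divide by $1+\epsilon$,
which would lower $\sum c_\alpha$. Thus the subspace
$U'=\bigoplus_{c_\alpha>0}U_\alpha$ lies in $Y$. The function
$\Delta\prod\|u_\alpha\|^{2c_\alpha}$ has a positive maximum on
$U'\cap\Omega$. Differentiating its logarithm along $e^{tT}$ there
gives $D=\zeta-\sum c_\alpha\alpha=\xi$, so \eqref{critical} holds.

We turn to stability. Let $u$ be a critical point, and suppose that
$\sigma=\alpha\cdot\xi>0$ for some weight. Take
$0\ne v\in U_\alpha$. By \eqref{pair}, $u+\epsilon v\in Y$. The gauge
transformation $e^{i\pi\xi/\sigma}$ reverses the sign of $\epsilon$,
so $D$ and $\rho$ are even in $\epsilon$. Write
$\rho=\rho(u)+c\epsilon^2+O(\epsilon^4)$. The flow of $\xi$
multiplies $\epsilon$ by $e^{\sigma t}$, so \eqref{convex} gives
$2\sigma^2c\epsilon^2=|k_\xi|^2+O(\epsilon^4)$. The Killing vector is
$i\sigma\epsilon v$, and hence $c>0$. From \eqref{simple},
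\be
V(u+\epsilon v)=V(u)-\sigma c\,\epsilon^2+O(\epsilon^4)\ .
\ee
At a local minimum, therefore, $\alpha\cdot\xi\le0$ for all weights.
Together with \eqref{xi}, this says that $\zeta-\xi$ is the point of
$\Cone\{\alpha\}$ nearest to $\zeta$. There is exactly one such
$\xi$, which we call $\xi_*$, and it does satisfy \eqref{xi}.

Since $N$ is noncompact, we must still show that
$V\ge\frac12|\xi_*|^2$ everywhere. We may assume $\xi_*\ne0$. Let
$T=\xi_*/|\xi_*|+\epsilon J$ with $\epsilon>0$, which is negative
definite on $U$, and put $w=\sqrt{2(C_T,C_T)}$. We have $w\ge D_T$
and $w(o)=\zeta(T)=|\xi_*|+2\epsilon$. By \eqref{simple} and
\eqref{Delta}, the origin is a strict local minimum of $w$. Where
$w>0$, eq.~\eqref{grad} for the single generator $T$ gives, at the
point $e^Xo$,
\be
|\nabla w|=|k_T|=\|\sinh(\ad X)\,T\|\ge\|[X,T]\|\ge\epsilon\|X\|\ .
\ee

Let $B$ be the set of points whose downward gradient line for $w$
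tends to $o$. It is open, it contains a closed ball $B_0$ about $o$,
and $w\ge w(o)$ on it. Outside $B_0$ we have $|\nabla w|\ge c_0>0$.
The line from $x\in B$ thus reaches $B_0$ within time $w(x)/c_0^2$
and length $w(x)/c_0$. For a convergent sequence in $B$, these
segments stay in a compact subset of $\{w\ge w(o)\}$, so the line
from the limit point also reaches $B_0$. Hence $B$ is closed, $B=N$,
and $w\ge w(o)$ everywhere. Now let $\epsilon\to0$, and use
$\xi_*/|\xi_*|$ as one of the $T_i$ in \eqref{Vdef}. This gives the
required bound.

In summary, \emph{for a torus $K$ on any noncompact Wolf space, the
critical values of $V$ are exactly the numbers $\frac12|\xi|^2$ with
$\xi$ satisfying \eqref{xi}. Every local minimum is global, and the
minimum is attained and equals}
\be
\min V=\tfrac12\,{\rm dist}\big(\zeta,\ \Cone\{\alpha\}\big)^2\ .
\ee
There are finitely many critical values, since each $\xi$ is the
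component of $\zeta$ orthogonal to some set of weights.


\section{The Vacua of $(1,0)$ Supergravity in $D=6$}

In this theory the potential is \eqref{Vdef}, up to a positive
constant. The dot product is the gauge kinetic matrix, which depends
on the tensor multiplet scalars \cite{ns,gpss}. Where this matrix is
positive, the Minkowski vacua are the points at which all
$C$-functions vanish, whatever the values of those scalars. The
results of section 8 describe the hyperscalar potential with the
tensor scalars held fixed.

Consider first $K=U(1)_{R+}\times K'$, up to a finite quotient, with
$K'\subseteq H'$. Every group of section 7 with $\zeta\ne0$ has this
form. The circle is generated by $J+Q$, where $Q\in i\fh'$ commutes
with $K'$. The eigenvalues of $Q$ on $U$ are the hyperfermion charges
in units of the gravitino charge, and they are rational.

Let $Y'\subset U$ be the locus where the flat moment maps of $K'$
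alone vanish. The affine quotient $Y'/\!/K'_\C$ is the Higgs branch
of the rigid $K'$ theory. Its coordinate ring has finitely many
generators $f_j$, each nonzero on $Y'$, which can be chosen with
definite degree $\ell_j\ge1$ and charge $p_j$, so that
$f_j(e^{tQ}u)=e^{tp_j}f_j(u)$. The number in \eqref{crit} is
\be
q_*=\max_j\ \frac{p_j}{\ell_j}\ ,
\ee
with $q_*=0$ if the Higgs branch is a point.

Since $\zeta(J+Q)=2$, a homogeneous semi-invariant is a
$K'$-invariant with $p-\ell=2m>0$. By section 7, a vacuum therefore
requires $q_*>1$.

Conversely, let $q_*=p_1/\ell_1>1$, and take $u\in Y'$ with
$f_1(u)\ne0$. The map $u\mapsto s^{q_*-Q}u$ preserves $Y'$, and
multiplies $f_j$ by $s^{q_*\ell_j-p_j}$. These exponents are
nonnegative, so the image of $u$ in the Higgs branch has a limit as
$s\to0$. Let $u'\in Y'$ lie above this limit. Then $f_1(u')\ne0$.
Also $\mu_Q(u')=0$, because $\mu_Q$ is a $K'$-invariant of degree 2
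and charge 0, and is multiplied by $s^{2q_*}$. Thus $u'\in Y$, and a
power of $f_1$ is a semi-invariant which does not vanish there. This
proves \eqref{crit}.

Three examples show how the criterion is used. We do not impose
anomaly cancellation in them.
\begin{enumerate}
\item Suppose $U$ contains a representation of $K'$ of charge $q>1$
which has a nonconstant invariant, such as a real representation or
the ${\bf 56}$ of $E_7$. This subspace is isotropic for $\omega$, so
it lies in $Y'$. Hence $q_*\ge q$, and there is a vacuum.

\item Let $K'=SU(r)$, with $h$ fundamental hypermultiplets of charges
$q_1\ge\cdots\ge q_h$. The invariants are generated by mesons,
baryons and antibaryons. A baryon is nonzero on $Y'$, as one sees by
setting all antiquarks to zero, and similarly for an antibaryon. A
meson with two different flavors is nonzero on $Y'$, as one sees by
keeping only its two constituents. Therefore
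\be
q_*=\max\left\{\frac{q_1-q_h}{2}\ ,\ \frac{q_1+\cdots+q_r}{r}\ ,\
-\frac{q_{h-r+1}+\cdots+q_h}{r}\right\},
\ee
where the last two entries are present only for $h\ge r$. With fewer
than $r$ flavors of a common charge there is no vacuum, however large
that charge is. There is also none for charges $(2,0,\dots,0)$. Both
cases are allowed by the bound $q_{\max}>1$.

\item Let $K'=SU(2)$, and let $U$ consist of three doublets
$u_+,u_0,u_-$ of charges $q,0,-q$. The invariant
$\epsilon(u_+,u_0)$ has charge $q$ and degree 2. But if the doublets
are regarded as linear forms in two variables, the equation of $Y'$
is $u_0^2+2u_+u_-=0$. It forces all three onto one line, so all
nonconstant homogeneous invariants vanish and $q_*=0$. Thus the
restriction to $Y'$ cannot be dropped.
\end{enumerate}

Consider finally $K=Sp(1)_{R+}\times K'$, where the first factor is
generated by $T=J+Q$ and $E_\pm+Q_\pm$. Applying \eqref{crit} to the
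subgroup $U(1)_{R+}\times K'$ shows that $q_*>1$ is necessary for a
vacuum. Since $q_*\le d_{\max}-1$, this already refines the bound of
\cite{gpss}.

There is also a topological obstruction. Let $U_>$ be the sum of the
eigenspaces of $Q$ on $U$ with eigenvalue at least 2, and let
$u_>(x)$ be the component of $u(x)$ in it. If $x$ is a zero of $V$,
then so is $gx$ for every $g$ in the group $SU(2)$ covering
$Sp(1)_{R+}$. We must have $u_>(gx)\ne0$, since otherwise
\eqref{bound} would give $D_T\ge2$ at $gx$. If $U_>$ were
one-dimensional, with charge $q\ge2$, then $g\mapsto u_>(gx)$ would
map $SU(2)$ to $\C\setminus\{0\}$, with winding number $q-1\ne0$
along the loop $e^{i\theta T}$. This is impossible, as $SU(2)$ is
simply connected. So a vacuum requires
\be
\dim U_>\ge2\ .
\label{two}
\ee
Odd-dimensional multiplets occur in pairs in a symplectic
representation. Condition \eqref{two} thus fails exactly when the
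hyperfermions consist of singlets, doublets and at most one
half-hypermultiplet in the ${\bf 4}$.

For $K=Sp(1)_{R+}$ and $G=Sp(n,1)$ the condition is also sufficient.
This part overlaps with the sufficiency result of \cite{gpss}, but
needs no assumption on the matter. In the notation of the Appendix,
let $\varepsilon$ be the unitary symplectic form on $\C^{2n}$. By
\eqref{general}, a zero is obtained, after adjusting the overall
phase of $\phi$, from any solution of
\be
\phi^\dagger Q\phi=|\varepsilon(Q_-\phi,\phi)|=1\ ,\quad
\phi^\dagger Q_+\phi=\varepsilon(Q\phi,\phi)
=\varepsilon(Q_+\phi,\phi)=0\ ,\quad \phi^\dagger\phi<1\ .
\label{sp1}
\ee
Let $\phi_q$ denote a unit vector of charge $q$ in an irreducible
summand of dimension $d$. Even-dimensional summands are chosen
nondegenerate and mutually orthogonal for $\varepsilon$, and
odd-dimensional ones are chosen in isotropic dual pairs. When
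\eqref{two} holds, one of the vectors
\be
\phi=\sqrt{\frac2d}\,\phi_1+\sqrt{\frac{d-2}{qd}}\,\phi_q\ ,\qquad
\phi=\sqrt{\frac{2}{d^2-1}}\,\phi_0+\frac1{\sqrt2}\,\phi_2
\ee
is available. In the first, either $d\ge6$ is even and $q=5$ lies in
the same summand, or $d=4$ and $q=3$ lies in a second ${\bf 4}$. In
the second, $d\ge3$ is odd and the two vectors lie in dual summands.

The vanishing conditions in \eqref{sp1} follow from charge
conservation, the orthogonality of distinct summands and
$Q\phi_0=0$. The normalizations follow from $|Q_-\phi_1|=d/2$ and
$|Q_-\phi_2|=\frac12\sqrt{d^2-1}$. Finally, $\phi^\dagger\phi<1$ in
the first case because $q>1$, and $\phi^\dagger\phi\le\frac34$ in the
second.

To summarize, \emph{for $U(1)_{R+}\times K'$ a Minkowski vacuum
exists if and only if $q_*>1$. For $Sp(1)_{R+}\times K'$ it requires
both $q_*>1$ and \eqref{two}. For $K=Sp(1)_{R+}$ and $G=Sp(n,1)$ it
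exists if and only if \eqref{two} holds.}


\section*{Appendix: Table of Wolf Spaces}

Formula \eqref{Delta} applies to every entry of Table 1. For the
classical series it can be simplified by writing $e(u)$ in terms of
the defining representation. Recall that $e(u)$ is characterized by
lying in $G_\C E_+$, with $(e,E_-)=1$ and $(e,J)=0$.

For $Sp(n,1)$ we have $e=\eta\otimes\eta$, with $\eta=(1,0,\phi)$ and
$\phi\in\C^{2n}$. Thus
\be
\Delta=(1-\phi^\dagger\phi)^2\ .
\ee
For $SU(n,2)$, $e$ is the traceless rank one matrix
$(1,c,z)\otimes(c,1,w)$, with $z,w\in\C^n$ and $c=-\frac12w^Tz$. Thus
\be
\Delta=\big(1-|z|^2+\tfrac14|w^Tz|^2\big)
\big(1-|w|^2+\tfrac14|w^Tz|^2\big)\ .
\ee
For $SO(n,4)$, let $Z$ be a complex $n\times2$ matrix. Then $e$ is
the exterior product of the two columns of the matrix with blocks
$(1,-\frac12Z^TZ,Z)$, in a basis where the invariant bilinear form
pairs the first two blocks. Thus
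\be
\Delta=\det\big(1-Z^\dagger Z+\tfrac14(Z^TZ)^\dagger Z^TZ\big)\ .
\ee

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $H'$ & $U$ & $\frac14\dim N$\\
\hline
$Sp(n,1)$ & $Sp(n)$ & ${\bf 2n}$ & $n$\\
$SU(n,2)$ & $U(n)$ & ${\bf n}\oplus\bar{\bf n}$ & $n$\\
$SO(n,4)$, $n\ge3$ & $SO(n)\times Sp(1)$ & $({\bf n},{\bf 2})$ & $n$\\
$G_{2(2)}$ & $Sp(1)$ & ${\bf 4}$ & 2\\
$F_{4(4)}$ & $Sp(3)$ & ${\bf 14'}$ & 7\\
$E_{6(2)}$ & $SU(6)$ & ${\bf 20}$ & 10\\
$E_{7(-5)}$ & $Spin(12)$ & ${\bf 32}$ & 16\\
$E_{8(-24)}$ & $E_7$ & ${\bf 56}$ & 28\\
\hline
\end{tabular}
\caption{The noncompact Wolf spaces $N=G/(Sp(1)\cdot H')$ and their
hyperfermion representations. Groups are given up to coverings.}
\end{table}

\end{document}
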